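\documentclass{amsart}
\title{Finite models of minimal clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{abstract}
A clone is minimal if it contains an operation that is not a projection, and every such operation generates it. We show that a minimal clone need not act nontrivially on any finite set. The counterexamples are generated by semiprojections of any prescribed arity $k \geq 7$, and they come from infinite torsion groups with an irreducible action of a symmetric group.

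We also prove that no other type of minimal clone gives a counterexample. In particular, every minimal clone generated by a binary operation has a nontrivial finite algebra, even though it may contain infinitely many binary operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal clones are the atoms of the lattice of clones on a set. On a finite set, every nontrivial clone contains one, and their classification is a long-standing problem (see \cite{Qua} for a survey). Rosenberg \cite{Ros} showed that a minimal clone is generated by a unary operation, an idempotent binary operation, a majority operation, a minority operation, or a semiprojection. The binary, majority, and semiprojection types have not been classified.

Minimality depends only on how the operations of a clone compose, and not on the set on which they act. L\'evai and P\'alfy \cite{LP} and Kearnes \cite{Kea} therefore study minimal clones abstractly, together with their algebras, or representations. An algebra is \emph{trivial} if every operation acts on it as a projection. The abstract point of view raises a basic question.
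\begin{quote}
\emph{Does every minimal clone have a nontrivial finite algebra?}
\end{quote}
Equivalently, does every minimal clone map onto a minimal clone on a finite set? A minimal clone and any one of its nontrivial algebras satisfy the same identities of the form $t(x_1,\dots,x_n) = x_i$. A positive answer would thus mean that the finite theory accounts for every possible pattern of such identities.

The answer is clearly yes for the unary, majority, and minority types. Kearnes \cite{Kea} proved that a minimal clone with a nontrivial abelian algebra embeds in the clone of a finite cyclic group, and that a minimal clone with a Mal'cev operation is an affine clone over a finite prime field. Kearnes and Szendrei \cite{KS} classified the minimal clones whose operations commute with one another. More recently, Brady \cite{Bra} divided the binary minimal clones on finite sets into seven classes. To our knowledge, the question has remained open for both the binary type and the semiprojection type. We settle it for each of them, and the two answers are different.

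\begin{thmA}
For every $k \geq 7$, there is a minimal clone that is generated by a $k$-ary semiprojection and has no nontrivial finite algebra.
\end{thmA}

The construction starts from a group $G$ with an action of the symmetric group $\Sigma_{k-1}$. Each element of $G$ gives a $k$-ary semiprojection, composition corresponds to multiplication, and permuting variables corresponds to the action. The clone is minimal when $G$ is a nontrivial torsion group with no invariant subgroups other than $1$ and $G$. For abelian $G$, these clones belong to the classification in \cite{KS}. We obtain an infinite $G$ by making Olshanskii's construction of Tarski monster quotients \cite{Ols} equivariant. The main point is to prevent small invariant subgroups from appearing along the way.

\begin{thmB}
Every minimal clone that is not generated by a semiprojection has a nontrivial finite algebra.
\end{thmB}

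The content of Theorem B is the binary case. Here the free algebra on two generators can be infinite (Example \ref{ex:infinite}), so the usual device of iterating an operation until it stabilizes is not available. We use instead the fact that a binary minimal clone contains no semiprojections. Several of the finite algebras that we find are familiar from \cite{Bra} and \cite{Plo}.

Theorems A and B determine which of Rosenberg's five types contain a counterexample. They do not determine the least arity of a counterexample, which lies between $3$ and $7$.

\subsection*{Organization}
We fix terminology and record some elementary facts in \S\ref{sec:background}. In \S\ref{sec:semi}, we deduce Theorem A from a statement about groups, and in \S\ref{sec:binary}, we prove Theorem B. These two sections are independent of each other. Appendix \ref{app:groups} constructs the groups used in \S\ref{sec:semi}.

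\section{Minimal clones}\label{sec:background}

The material in this section is standard (cf. \cite{Kea} and \cite{LP}). We include proofs to make it clear that no finiteness is needed.

\subsection{Clones and their algebras}
We regard a clone $\C$ as the collection of terms of positive arity of a variety, taken modulo the identities of the variety. A \emph{$\C$-algebra} is a member of that variety, and an equation between terms is an identity of $\C$. A term is \emph{trivial} if it is equal to a variable. The clone $\C$ is \emph{minimal} if it has a nontrivial term and every nontrivial term generates $\C$. A \emph{semiprojection} is a nontrivial term of arity at least $3$ that becomes equal to its first argument whenever two arguments are identified. We write $\la S \ra$ for the subalgebra generated by a set $S$.

We call a minimal clone \emph{binary} if it is idempotent and has a nontrivial binary term.

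\begin{lem}\label{lem:basic}
Suppose $\C$ is a minimal clone, $t$ is a nontrivial term, and $B$ is a $\C$-algebra.
\begin{enumerate}
\item Every subset of $B$ that is closed under $t$ is a subalgebra. If $t$ acts on this subset as a projection, then the subalgebra is trivial.
\item If $B$ is nontrivial, then its clone of term operations is minimal, and it is binary if $\C$ is binary.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because every term is a composite of copies of $t$. For (2), a term operation of $B$ that is not a projection comes from a nontrivial term, so it generates all the others. By (1), a nontrivial binary term does not act on $B$ as a projection.
\end{proof}

The next lemma is our main source of identities.

\begin{lem}\label{lem:test}
Suppose $\C$ is a binary minimal clone and $p(x_1,\dots,x_n)$ is a term. Fix three of its variables. If $p = x_1$ holds whenever two of these three variables are identified, then $p = x_1$.
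\end{lem}

\begin{proof}
In the free algebra on $x$ and $y$, the term $p$ acts on $\{x,y\}$ as the first projection. This set is not a subalgebra, so $p$ is trivial by Lemma \ref{lem:basic}.
\end{proof}

\subsection{Leading variables}
Suppose a minimal clone $\C$ has a trivial two-element algebra, and fix one. The \emph{leading variable} of a term is the variable onto which it projects in this algebra. We say that a term is \emph{left-led} if its leading variable is its first variable.

\begin{lem}\label{lem:spine}
If $g$ is a nontrivial left-led term, then every term with leading variable $x$ has the form
\[
g(\cdots g(g(x,\bar q_1),\bar q_2)\cdots,\bar q_n)
\]
for some $n \geq 0$ and some tuples of terms $\bar q_i$.
\end{lem}

\begin{proof}
Write the term as a composite of copies of $g$, and follow its leftmost branch. This branch ends at the leading variable.
\end{proof}

An element $b$ of a $\C$-algebra is a \emph{descendant} of $a$ if $b = s(a,\bar c)$ for some left-led term $s$ and some tuple $\bar c$. By Lemma \ref{lem:spine}, the descendants of $a$ are obtained by repeatedly applying maps $w \mapsto g(w,\bar c)$, and we may use any nontrivial left-led $g$ for this purpose.

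\section{Semiprojections from groups}\label{sec:semi}

In this section, we turn groups with symmetric group actions into clones. The input for Theorem A is the following result, which is proved in Appendix \ref{app:groups}.

\begin{thm}\label{thm:group}
For every $m \geq 6$, there is an infinite torsion group $G$, with an action of $\Sigma_m$ by automorphisms, whose only invariant subgroups are $1$ and $G$.
\end{thm}

Fix such a group $G$, and let $D = \{0,1,\dots,m\} \times G$. We call $i$ the \emph{color} of the element $(i,a)$.

\begin{defn}
For $g \in G$, define an $(m+1)$-ary operation on $D$ by
\[
t_g\big((i_0,a_0),\dots,(i_m,a_m)\big) =
\begin{cases}
(i_0,\, a_0 \, \sigma(g)) & \text{if $i_0,\dots,i_m$ are distinct,} \\
(i_0,\, a_0) & \text{otherwise.}
\end{cases}
\]
In the first case, $\sigma \in \Sigma_m$ is the permutation for which $i_j$ is the $\sigma(j)$th smallest of $i_1,\dots,i_m$. Let $\C_G$ be the clone generated by all of the operations $t_g$.
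\end{defn}

The operation $t_1$ is a projection, and $t_g$ is a semiprojection if $g \neq 1$. For $g,h \in G$ and $\rho \in \Sigma_m$, the definition gives
\begin{align}
t_h(t_g(x,\bar y),\bar y) &= t_{gh}(x,\bar y), \label{eq:mult} \\
t_g(x,y_{\rho(1)},\dots,y_{\rho(m)}) &= t_{\rho(g)}(x,y_1,\dots,y_m). \label{eq:perm}
\end{align}

\begin{prop}\label{prop:minimal}
The clone $\C_G$ is minimal.
\end{prop}

\begin{proof}
Suppose $g \neq 1$. The submonoid generated by the orbit of $g$ is a subgroup because $G$ is torsion, and hence it is all of $G$. By \eqref{eq:mult} and \eqref{eq:perm}, the operation $t_g$ generates $\C_G$. It remains to show that every nontrivial $s \in \C_G$ generates some $t_g$ with $g \neq 1$.

By induction on terms, every $n$-ary operation $s \in \C_G$ has the form
\[
s\big((i_1,a_1),\dots,(i_n,a_n)\big) = \big(i_l,\, a_l \, c(i_1,\dots,i_n)\big)
\]
for some index $l$ and some function $c : \{0,\dots,m\}^n \to G$. Call the $l$th variable the \emph{base} of $s$. If $s$ is nontrivial, then $c(i_1,\dots,i_n) \neq 1$ for some colors $i_1,\dots,i_n$. The operation
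\[
s'(z_0,\dots,z_m) = s(z_{i_1},\dots,z_{i_n})
\]
is then nontrivial, as we see by evaluating it at $z_j = (j,1)$.

Thus, it suffices to prove that every operation in the variables $z_0,\dots,z_m$ with base $z_0$ equals $t_g(z_0,\dots,z_m)$ for some $g$. This is true of $z_0$. Consider a composite $t_h(s_0,\dots,s_m)$, where $s_0 = t_g(z_0,\dots,z_m)$ by induction. The operation $t_h$ only depends on the colors of its last $m$ arguments, so we may replace $s_1,\dots,s_m$ with their bases. If these bases are $z_{\rho(1)},\dots,z_{\rho(m)}$ for some $\rho \in \Sigma_m$, then the composite is $t_{g\rho(h)}$. Otherwise, two arguments of $t_h$ always have the same color, and the composite is $t_g$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $m = k-1$, and suppose $B$ is a finite $\C_G$-algebra. Since $G$ is infinite, there are elements $g \neq h$ such that $t_g$ and $t_h$ agree on $B$. By \eqref{eq:mult}, the nontrivial term $t_{gh^{-1}}$ acts on $B$ as a projection. Therefore $B$ is trivial, by Proposition \ref{prop:minimal} and Lemma \ref{lem:basic}.
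\end{proof}

\section{Binary minimal clones}\label{sec:binary}

We now prove Theorem B. After reducing to binary clones, we treat a special family of them in \S\ref{subsec:flat}. The general case then splits in two, according to whether or not some nontrivial term satisfies $m(x,y,y) = x$. These two cases are handled in \S\ref{subsec:order} and \S\ref{subsec:cancel}.

\subsection{Overview}

\begin{lem}\label{lem:reduce}
A minimal clone that has no nontrivial finite algebra is either binary or generated by a semiprojection.
\end{lem}

\begin{proof}
Suppose there is a nontrivial unary term $u$. Then $u^2$ is either trivial or generates $u$, so $u$ has finitely many powers. The free algebra on one generator is then finite and nontrivial. Hence the clone is idempotent.

If the clone is not binary, then its free algebra on two generators has two elements, so it is trivial and defines leading variables. Choose a nontrivial left-led term of least arity. Identifying two of its variables gives a trivial term, which must be the leading variable. Thus the term is a semiprojection.
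\end{proof}

For the rest of this section, $\C$ is a binary minimal clone and $A$ is its free algebra on $x$ and $y$. We identify the elements of $A$ with binary terms, and we write $\sigma$ for the automorphism that exchanges $x$ and $y$. We fix a nontrivial binary term $x \cdot y$, and we associate products to the left. When leading variables are defined, we take $x \cdot y$ to be left-led, and we write $A = X \sqcup Y$, where $X$ and $Y$ consist of the terms with leading variable $x$ and $y$.

The algebra $A$ need not be finite.

\begin{ex}\label{ex:infinite}
Let $0 \leq r \leq \aleph_0$, and consider a set with elements $x,y,a,a',b,b',c,e$ and $r$ further elements $g_1,g_2,\dots$. Let $\sigma$ be the permutation $(x\,y)(a\,a')(b\,b')$. We define a commutative idempotent product by setting $xy = c$ and
\begin{gather*}
xc = xg_i = a, \quad yc = yg_i = a', \quad aa' = e, \quad xe = b, \quad ye = b', \quad bb' = c, \\
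ce = g_1, \quad g_1 b = g_1 b' = g_2, \quad g_{2j}c = g_{2j+1}, \quad g_{2j+1}e = g_{2j+2} \quad (j \geq 1),
\end{gather*}
omitting the equations that involve a missing $g_i$. For each displayed equation $uv = w$, set $uw = vw = w$. For each remaining pair of distinct elements, choose $uv \in \{u,v\} \setminus \{x,y\}$ in a $\sigma$-invariant way.

Collapsing the complement of $\{x,y\}$ gives a three-element semilattice, and every pair other than $\{x,y\}$ generates a semilattice. It follows that this algebra is free on $x$ and $y$ in the variety it generates. Every nontrivial term specializes to a nontrivial binary term $t$, and $t$ agrees with the product on all pairs other than $\{x,y\}$. The first displayed line shows that the closure of $\{x,y\}$ under $t$ contains $c$. Thus we obtain a binary minimal clone with exactly $8+r$ binary operations.
\end{ex}

\subsection{Flat clones}\label{subsec:flat}

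We say that $\C$ is \emph{flat} if it has a trivial two-element algebra, and
\[
x \cdot s = x \quad\text{and}\quad s \cdot x = s
\]
for every term $s$ with leading variable $x$. In other words, an element and any one of its descendants form a trivial subalgebra. We separate two cases, depending on whether a product can be undone.

\begin{lem}\label{lem:flat1}
Suppose $\C$ is flat, and $x$ is not a descendant of any other element of $A$. Then $\C$ has a nontrivial finite algebra.
\end{lem}

\begin{proof}
The hypothesis implies that $X \setminus \{x\}$ is closed under right multiplication by $A$. Let $N = \{v \in Y \mid x \cdot v = x\}$, and note that $y \notin N$. If $N$ is empty, then $\{x\}$, $X \setminus \{x\}$, $Y$ are the classes of a congruence. The quotient is nontrivial, because it separates $x \cdot y$ from $x$ and $y$.

Suppose $N$ is nonempty. Then $x \cdot t(y,x) = x$ for some nontrivial left-led term $t$. Given $v \in N$, consider
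\[
p(x,y,z) = x \cdot t(v(x,y),z).
\]
If $z = x$, then $p = x$ by the choice of $t$. If $z = y$, then $p = x \cdot v = x$, because $t(v,y) = v$ by flatness. If $x = y$, then $p = x \cdot t(x,z) = x$, again by flatness. Lemma \ref{lem:test} gives $p = x$. Hence $t(v,c) \in N$ for all $c \in A$, and therefore $N$ is closed under descendants.

It follows that $\{x\} \cup N$ is a subalgebra. Its only element in $X$ is $x$, so $t(x,v) = x$ for all $v \in N$. We also have $t(y,v) = y$ for $v \in N$ by flatness, and $t(y,x) \in N$. By symmetry, the set $\{x,y\} \cup N \cup \sigma N$ is closed under $t$, so it is all of $A$. Thus $N = Y \setminus \{y\}$, and the sets
\begin{equation}\label{eq:four}
\{x\}, \quad X \setminus \{x\}, \quad \{y\}, \quad Y \setminus \{y\}
\end{equation}
are the classes of a congruence with nontrivial quotient.
\end{proof}

For the rest of \S\ref{subsec:flat}, suppose that $\C$ is flat and that $x$ is a descendant of some element $t(x,y) \neq x$. The term $t$ is nontrivial and left-led. Since $A$ is free, $a$ is a descendant of $t(a,b)$ for any $a,b \in A$. By Lemma \ref{lem:spine}, the descendant relation on $A$ is symmetric, so it is an equivalence relation with classes $X$ and $Y$. By flatness,
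\begin{equation}\label{eq:same}
u \cdot u' = u \quad\text{whenever $u,u' \in X$ or $u,u' \in Y$}.
\end{equation}

\begin{lem}\label{lem:split}
Let $p(x,y,z) = x \cdot r_1 \cdots r_n$, where each $r_i(x,y,z)$ has leading variable $y$, and suppose $p(x,y,x) = x$. Then $p(u,w,u') = u$ for all $u,u' \in X$ and $w \in A$.
\end{lem}

\begin{proof}
By \eqref{eq:same}, we have $p(a,b,c) = a$ whenever $a,b \in X$. In particular, $p(x,x,y) = x$. Let $g(x,y) = p(x,y,y)$. If $g = x$, then $p = x$ by Lemma \ref{lem:test}. Otherwise, $g$ is nontrivial and left-led. Since $x$ is a descendant of $g(x,y)$, there are $c_1,\dots,c_l \in A$ such that
\[
g(\cdots g(g(x,y),c_1) \cdots, c_l) = x.
\]
Define ternary terms by
\[
P_0 = p(x,y,z) \quad\text{and}\quad P_j = p\big(P_{j-1},\, c_j(x,z),\, c_j(x,y)\big).
\]
If $y = z$, then $P_l = x$ by the choice of the $c_j$. If $z = x$, then $P_0 = x$ and inductively $P_j = p(x,x,c_j(x,y)) = x$. If $x = y$, then $P_0 = x$ and inductively $P_j = p(x,c_j(x,z),x) = x$. Therefore $P_l = x$ by Lemma \ref{lem:test}.

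Now evaluate at $(u,w,u')$. Both $P_{j-1}$ and $c_j(u,u')$ take values in $X$, so $P_j$ and $P_{j-1}$ take the same value. Hence $u = P_l(u,w,u') = p(u,w,u')$.
\end{proof}

\begin{prop}\label{prop:flat}
Every flat clone has a nontrivial finite algebra.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flat1}, we may keep the assumptions above. Since $x$ is a descendant of $x \cdot y$, there is a term
\[
h(w,x,y) = w \cdot q_1(x,y) \cdots q_n(x,y) \quad\text{such that}\quad h(x \cdot y,x,y) = x.
\]
By \eqref{eq:same}, we may assume that every $q_i$ is in $Y$. Applying Lemma \ref{lem:split} to $h(x \cdot y,z,y)$ gives
\begin{equation}\label{eq:undo}
h(u \cdot w,u',w) = u \quad\text{for all $u,u' \in X$ and $w \in A$}.
\end{equation}
Taking $u' = x$ shows that every right multiplication is injective on $X$. Taking $u' = u \cdot w$ shows that $u \in \la u \cdot w, w\ra$.

Say that $n$ is a \emph{length} of $w \in Y$ if $w = y \cdot u_1 \cdots u_n$ for some $u_i \in X$, and define lengths in $X$ symmetrically. Every element has a length. The lengths of $y$ form a submonoid $\Lambda \neq 0$ of the nonnegative integers, because $y$ is a descendant of $y \cdot x$. Let $d$ be the greatest common divisor of $\Lambda$.

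Suppose $d > 1$. Any two lengths of an element $w \in Y$ are congruent modulo $d$, as we see by appending a product that leads from $w$ back to $y$. The same holds in $X$. Recording the leading variable and the length gives a homomorphism from $A$ onto $\{x,y\} \times \Z/d$, where $(i,a) \cdot (j,b)$ is $(i,a)$ if $i = j$, and $(i,a+1)$ otherwise. This is a nontrivial finite algebra, namely a cyclic groupoid in the sense of \cite{Plo}.

It remains to exclude $d = 1$. We first claim that $x \cdot w = x \cdot w'$ if $w,w' \in Y$ have a common length. It is enough to show that we can replace one factor $u_i$ in $w = y \cdot u_1 \cdots u_n$ with $x$, without changing $x \cdot w$. Let $e(x,y,z)$ be the term obtained by replacing this factor with $z$, and let
\[
p(x,y,z) = h\big(x \cdot e(x,y,z),\, x,\, e(x,y,x)\big).
\]
This term satisfies the hypotheses of Lemma \ref{lem:split}, so $p(x,y,u_i) = x = p(x,y,x)$. The map $h(-,x,e(x,y,x))$ is a composite of right multiplications, and hence is injective on $X$. Thus $x \cdot e(x,y,u_i) = x \cdot e(x,y,x)$, which proves the claim.

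If $d = 1$, then $\Lambda$ contains all large integers, so every $w \in Y$ has a length in common with $y$. Therefore $x \cdot w(x,y) = x \cdot y$ is an identity for every $w \in Y$. Let $x_0 = x$ and $x_{j+1} = x_j \cdot y$. We have $x_j \in \la x_{j+1},y\ra$, so $\la x_j,y \ra = A$ for all $j$. Every element of $Y$ therefore has the form $w(x_j,y)$ with $w \in Y$, and multiplying $x_j$ by it gives $x_{j+1}$. It follows that $x_j$ is the only element of $X$ of length $j$. For large $j$, both $j$ and $j+1$ are lengths of $x$, so $x = x_{j+1} = x_j \cdot y = x \cdot y$. This is a contradiction.
\end{proof}

\subsection{Ordered clones}\label{subsec:order}

If no nontrivial term can cancel a repeated variable, then we can argue by monotonicity.

\begin{prop}\label{prop:order}
Suppose that $m(x,y,y) = x$ implies $m(x,y,z) = x$ for every ternary term $m$. Then $\C$ has a nontrivial finite algebra.
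\end{prop}

\begin{proof}
Let $\leq$ be the transitive closure of the set of pairs $(p(x,y,x),p(x,y,y))$, where $p$ ranges over ternary terms. This is a preorder on $A$ for which every term operation is monotone. Idempotence gives $x \leq u \leq y$ for all $u \in A$, and the hypothesis says that $u \leq x$ implies $u = x$. Therefore the sets
\[
L = \{u \mid u \cdot x = x\} \quad\text{and}\quad N = \{v \mid x \cdot v = x\}
\]
are closed downward, and $u \cdot v = x$ implies that $u \in L$ and $v \in N$.

We begin by disposing of some easy cases. If $L = N = \{x\}$, then collapsing $A \setminus \{x\}$ gives a two-element semilattice. If $L \cap N$ contains some $u \neq x$, then $\{x,u\}$ is a two-element semilattice. So assume $L \cap N = \{x\}$. If $N$ contains some $v \neq x$, then $\{u \mid u \leq v\}$ is a subalgebra contained in $N$, and collapsing the complement of $x$ in it gives a two-element left zero semigroup. Dually, $L \neq \{x\}$ gives a two-element right zero semigroup. If both occur, then their product is nontrivial. After reversing the product if necessary, we may thus assume that $L = \{x\}$ and $N \neq \{x\}$. We use the left zero semigroup to define leading variables. Since $L = \{x\}$, the element $x$ is not a descendant of any other element.

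Next, we claim that
\begin{equation}\label{eq:null}
N = \{v \mid g(x,v) = x\} \quad\text{for every nontrivial left-led binary term $g$.}
\end{equation}
Indeed, suppose $g(x,v) = x$. For any $q \in A$, we have $q(x,v) \leq v$, and hence $g(x,q(x,v)) = x$. Lemma \ref{lem:spine} then gives $s(x,v) = x$ for all $s \in X$. Thus the right side of \eqref{eq:null} does not depend on $g$.

We now show that $X \subset N$. There is an element $t \in N \cap X$ other than $x$. Indeed, choose $v \in N \setminus \{x\}$. If $v \notin X$, then $v = t'(y,x)$ with $t'$ left-led, and substituting $x \cdot y$ for $y$ shows that $t = t'(x \cdot y,x)$ will do. Let $t_0 = x$ and $t_{j+1} = t(t_j,y)$. Suppose there is some $s \in X \setminus N$, so that $s$ and $r(x,y) = x \cdot s(x,y)$ are nontrivial and left-led. By \eqref{eq:null}, we have the identity $s(x,t(x,y)) = x$, and therefore
\[
s(x,t_{j+1}) \leq s(t_j,t_{j+1}) = t_j.
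\]
If $t_j \in N$, then it follows that $r(x,t_{j+1}) = x$, and $t_{j+1} \in N$ by \eqref{eq:null}. Hence every $t_j$ is in $N$. But Lemma \ref{lem:spine} and monotonicity give $s \leq t_n$ for some $n$, which is a contradiction.

Finally, we show that $N \cap Y$ is either empty or equal to $Y \setminus \{y\}$. Suppose $s(y,x) \notin N$ for some nontrivial left-led $s$. Applying \eqref{eq:null} to $x \cdot s(y,x)$ shows that $w \in N$ if and only if $s(w,x) \in N$. Thus none of the elements $y_0 = y$ and $y_{j+1} = s(y_j,x)$ are in $N$. By Lemma \ref{lem:spine} and monotonicity, every element of $Y$ lies above some $y_n$, so $N \cap Y$ is empty.

In either case, $N$ is a union of some of the sets \eqref{eq:four}. It follows that these sets are the classes of a congruence, and the quotient is nontrivial.
\end{proof}

\subsection{Clones with a cancelling term}\label{subsec:cancel}

Suppose now that there is a nontrivial term $m$ such that $m(x,y,y) = x$. Recall that an algebra is \emph{abelian} if
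\[
p(u,\bar a) = p(u,\bar b) \quad\text{implies}\quad p(v,\bar a) = p(v,\bar b)
\]
for all terms $p$ and all $u$, $v$, $\bar a$, $\bar b$. We need the following result.

\begin{thm}[\cite{Kea}]\label{thm:Kearnes}
A minimal clone has a nontrivial abelian algebra if and only if it is isomorphic to a minimal subclone of the clone of a finite cyclic group. In particular, such a clone has a nontrivial finite algebra.
\end{thm}

If $m$ acts as a projection on a set with at least two elements, then it acts as the first projection. Call a pair $(c,d)$ in a $\C$-algebra \emph{active} if $m$ does not act on $\{c,d\}$ as the first projection. In this case, $\la c,d \ra$ is nontrivial, and
\begin{equation}\label{eq:detect}
m(w,c,d) \neq w \quad\text{or}\quad m(w,d,c) \neq w \quad\text{for some $w \in \{c,d\}$.}
\end{equation}
Say that $b$ is an \emph{$m$-descendant} of $a$ if it is obtained from $a$ by repeatedly applying maps $w \mapsto m(w,c,d)$. A \emph{tolerance} is a reflexive and symmetric binary relation that is preserved by all operations. We write $0$ for the equality relation.

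\begin{lem}\label{lem:tolerance}
Suppose $\C$ has no nontrivial finite algebra, and let $B$ be a $\C$-algebra.
\begin{enumerate}
\item If $B$ is nontrivial, then it has an active pair $(a,b)$ in which $b$ is an $m$-descendant of $a$.
\item If the transitive closure of a tolerance $\tau$ on $B$ contains an active pair, then so does $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose (1) fails. Since $B$ is nontrivial, we have $m(a,c,d) \neq a$ for some $a,c,d$. These two elements form a trivial subalgebra, which defines leading variables for the clone of $B$, and $m$ is left-led. Descendants are then the same as $m$-descendants, so the clone of $B$ is flat. It has a nontrivial finite algebra by Proposition \ref{prop:flat}, and hence so does $\C$. This is a contradiction.

For (2), it is enough to show that if $\tau$ has no active pairs, then neither does the tolerance $\tau \circ \tau$. Suppose $c \mathrel{\tau} e \mathrel{\tau} d$, and let $S = \la c,d \ra$. By idempotence, every element of $S$ is $\tau$-related to $e$. Suppose $b$ is an $m$-descendant of $a$ in $S$. Replacing all of the parameters with $e$ turns $b$ into $a$, so $a \mathrel{\tau} b$, and $(a,b)$ is not active. By (1), the algebra $S$ is trivial, so $(c,d)$ is not active.
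\end{proof}

\begin{prop}\label{prop:cancel}
If there is a nontrivial term $m$ such that $m(x,y,y) = x$, then $\C$ has a nontrivial finite algebra.
\end{prop}

\begin{proof}
Suppose not. A quotient of $A$ is trivial if and only if it identifies the finitely many pairs $(a,m(a,b,c))$ with $a,b,c \in \{x,y\}$. By Zorn's lemma, $A$ has a nontrivial quotient $B$ whose proper quotients are all trivial. The images of these pairs generate the least nonzero congruence $\mu$ of $B$. The term $m$ is the first projection on $B/\mu$, so $\mu$ relates every element to its $m$-descendants. By Lemma \ref{lem:tolerance}, the congruence $\mu$ contains an active pair, and consequently so does every nonzero tolerance on $B$.

A $\mu$-class that contains an active pair is a nontrivial subalgebra, so it is infinite. Choose distinct elements $c_1,c_2,c_3$ in such a class. We shall build a term that violates Lemma \ref{lem:test} at these three elements.

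For a nonempty subset $I \subset \{12,13,23\}$, let $T_I$ be the set of pairs
\[
\big(s(c_1,c_2,c_3,\bar b),\, t(c_1,c_2,c_3,\bar b)\big),
\]
where $\bar b$ is a tuple in $B$, and $s$ and $t$ are terms in $z_1,z_2,z_3,\bar w$ such that, for each $ij \in I$, setting $z_i = z_j$ makes $s = t$ an identity. Each $T_I$ is a tolerance contained in $\mu$. The tolerance $T_{\{ij\}}$ contains $(c_i,c_j)$, so its transitive closure is $\mu$.

We claim that every $T_I$ is nonzero. Suppose $T_I \neq 0$, and let $J = I \cup \{ij\}$. Choose an active pair $(c,d) \in T_I$ and let $S = \la c,d \ra$. By idempotence, $S \times S \subset T_I \subset \mu$. The algebra $S$ is nontrivial, so it is not abelian by Theorem \ref{thm:Kearnes}. Thus there is a term $p$, tuples $\bar a$ and $\bar b$ in $S$, and a pair $(u,v) \in \mu$ such that
\[
p(u,\bar a) = p(u,\bar b) \quad\text{and}\quad p(v,\bar a) \neq p(v,\bar b).
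\]
By passing to one link of a chain from $u$ to $v$, we may assume that $(u,v) \in T_{\{ij\}}$.

Let $e = p(v,\bar a)$ and $e' = p(v,\bar b)$. The tolerance generated by $(e,e')$ contains an active pair, which has the form $(r(e,e',\bar d),r(e',e,\bar d))$ for some term $r$ and tuple $\bar d$. Substituting this pair into $m$ and using \eqref{eq:detect}, we obtain a term $n$ and an element $w \in B$ such that $n(w,e,e',\bar d) \neq w$, while $n$ reduces to its first argument when its second and third arguments are identified. Set
\[
F(z) = n\big(w,\,p(z,\bar a),\,p(z,\bar b),\,\bar d\,\big).
\]
Then $F(u) = w \neq F(v)$. Express $(u,v)$ by terms that witness its membership in $T_{\{ij\}}$, and express each pair $(a_l,b_l)$ by terms that witness its membership in $T_I$. The resulting terms for $F(u)$ and $F(v)$ become equal when $z_i = z_j$. Under any identification in $I$, both reduce to the variable that stands for $w$. Therefore $(F(u),F(v)) \in T_J$, and the claim follows by induction.

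Finally, choose an active pair in $T_{\{12,13,23\}}$, with witnessing terms $s$ and $t$, and let $z_0$ be a new variable. The terms $m(z_0,s,t)$ and $m(z_0,t,s)$ reduce to $z_0$ whenever two of $z_1,z_2,z_3$ are identified. By Lemma \ref{lem:test}, both are equal to $z_0$. This contradicts \eqref{eq:detect}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Lemma \ref{lem:reduce} with Propositions \ref{prop:order} and \ref{prop:cancel}.
\end{proof}

\appendix
\section{Quotient groups}\label{app:groups}

This appendix proves Theorem \ref{thm:group}. Following Olshanskii \cite{Ols}, we pass to a direct limit of hyperbolic groups, alternating between quotients that make a given subgroup surject and quotients that give an element finite order. We must also preserve a split surjection onto $\Sigma_m$, and ensure that $\Sigma_m$ normalizes no small subgroup of the kernel. Throughout, $m \geq 6$ and $Q = \Sigma_m$. A group is \emph{elementary} if it is finite or virtually cyclic.

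\subsection{Hyperbolic quotients}
We use three known results. The first is due to Olshanskii \cite[Theorems 1 and 2]{Ols}; see also \cite[Theorem 1]{Min}. Its hypothesis says that $H$ is a $G$-subgroup in the terminology of those papers.

\begin{thm}\label{thm:Ols}
Let $H$ be a non-elementary subgroup of a hyperbolic group $\Gamma$. Suppose $W$ is a finite normal subgroup of $\Gamma$ that contains every finite subgroup normalized by $H$, and suppose $H C_\Gamma(W) = \Gamma$. For any finite set $M \subset \Gamma$, there is a surjection $\varphi : \Gamma \to \Gamma'$ onto a non-elementary hyperbolic group such that:
\begin{enumerate}
\item $\varphi(H) = \Gamma'$,
\item $\varphi$ is injective on $M$,
\item $C_{\Gamma'}(\varphi(a)) = \varphi(C_\Gamma(a))$ for all $a \in M$, and
\item every element of finite order in $\Gamma'$ is the image of an element of finite order.
\end{enumerate}
\end{thm}

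An element of infinite order in a hyperbolic group lies in a unique maximal elementary subgroup $L$. The group is hyperbolic relative to $L$, and $L$ is hyperbolically embedded (cf. \cite{DGO}). Thus the Dehn filling theorem of Osin \cite{Osi} and the Cohen--Lyndon theorem of Sun \cite{Sun} specialize as follows.

\begin{thm}\label{thm:filling}
Let $E$ be a hyperbolic group, let $t \in E$ have infinite order, and let $L$ be the maximal elementary subgroup containing $t$. Choose $n_0 > 0$ so that $\la t^{n_0} \ra$ is normal in $L$, and let $M \subset E$ be finite. If $n$ is a sufficiently large multiple of $n_0$ and $K$ is the normal closure of $t^n$ in $E$, then:
\begin{enumerate}
\item $E/K$ is hyperbolic, $L \cap K = \la t^n \ra$, and $E \to E/K$ is injective on $M$, and
\item $K$ is freely generated by the elements $s t^n s^{-1}$, where $s$ ranges over some left transversal of $LK$ in $E$.
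\end{enumerate}
\end{thm}

The third result is due to Dyer and Scott \cite{DS}. The free groups in it may have infinite rank.

\begin{thm}\label{thm:DS}
A group with a free normal subgroup of prime index $p$ is a free product of a free group and a family of groups $\Z/p \times F_\lambda$, where each $F_\lambda$ is free.
\end{thm}

\subsection{Admissible groups}
The following condition will be preserved at every stage.

\begin{defn}
A semidirect product $E = G \rtimes Q$ is \emph{admissible} if $E$ is hyperbolic, $G \neq 1$, and $C_G(e) = 1$ for every element $e \in E \setminus G$ of order $3$. An \emph{admissible quotient} of $E$ is an admissible group $\ol E = \ol G \rtimes Q$, where $\ol G = G/K$ for some normal subgroup $K$ of $E$ that is contained in $G$.
\end{defn}

For example, the free product $Q * \Z$ is admissible, where $G$ is the normal closure of $\Z$. Indeed, every element of order $3$ lies in a conjugate of $Q$, and that conjugate contains its centralizer.

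\begin{lem}\label{lem:large}
Suppose $E = G \rtimes Q$ is admissible.
\begin{enumerate}
\item Every nontrivial $Q$-invariant subgroup of $G$ is non-elementary.
\item If $1 \neq t \in G$, then $\la t,Q \ra$ normalizes no nontrivial finite subgroup of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $m \geq 6$, the group $Q$ contains a subgroup $R \cong \Z/3 \times \Z/3$. No nontrivial element of $R$ fixes a nontrivial element of $G$. A nontrivial finite invariant subgroup would make $R$ a Frobenius complement, which is impossible because $R$ is a noncyclic group of order $9$ (cf. \cite[\S10.3]{Gor}). An infinite virtually cyclic group has a characteristic infinite cyclic subgroup, and automorphisms of order dividing $3$ fix this subgroup pointwise. This proves (1).

For (2), suppose $\la t,Q \ra$ normalizes a finite subgroup $P$. Then $PQ \cap G$ is finite and $Q$-invariant, so it is trivial by (1). Hence $P$ is a normal subgroup of $Q$, and $[P,t] \subset P \cap G = 1$. Every nontrivial normal subgroup of $Q$ contains an element of order $3$, and no such element commutes with $t$. Therefore $P = 1$.
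\end{proof}

We now construct the two kinds of quotients. In the first, we protect the surjection onto $Q$ by encoding it as an action on a finite normal subgroup.

\begin{lem}\label{lem:generate}
Suppose $E = G \rtimes Q$ is admissible and $1 \neq t \in G$. Then $E$ has an admissible quotient $\ol E$ in which the $Q$-orbit of the image of $t$ generates $\ol G$.
\end{lem}

\begin{proof}
Let $W = \mathbb{F}_2[Q]$, with $E$ acting through $Q$. Set
\[
\Gamma = W \rtimes E \quad\text{and}\quad H = W \rtimes \la t,Q \ra.
\]
Then $\Gamma$ is hyperbolic and $C_\Gamma(W) = W \times G$. By Lemma \ref{lem:large}, the hypotheses of Theorem \ref{thm:Ols} hold. A hyperbolic group has finitely many conjugacy classes of elements of finite order. Let $M$ be a finite set that contains $W$, the coset $tW$, and a representative of each such class, and let $\varphi : \Gamma \to \Gamma'$ be the resulting surjection.

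The kernel of $\varphi$ is torsion-free, so it meets $W$ trivially and is contained in $C_\Gamma(W)$. Therefore its image $K$ in $E$ is contained in $G$. The group $\ol E = E/K \cong \Gamma'/\varphi(W)$ is hyperbolic, and it is generated by $Q$ and the image $\bar t$ of $t$. Hence the orbit of $\bar t$ generates $\ol G$. Moreover, $\bar t \neq 1$ by the choice of $M$.

Suppose $\bar e \in \ol E \setminus \ol G$ has order $3$ and commutes with $\bar g \in \ol G$. Since $\varphi(W)$ is a $2$-group, $\bar e$ lifts to an element $e' \in \Gamma'$ of order $3$. By Sylow's theorem, all such lifts are conjugate under $\varphi(W)$, so $\bar g$ has a lift $g'$ that commutes with $e'$. By (4) of Theorem \ref{thm:Ols}, the element $e'$ lifts to an element of finite order in $\Gamma$. This lift has order $3$ and is conjugate into $M$. By (3), the element $g'$ has a lift that commutes with it. Projecting to $E$, we obtain commuting lifts $e \in E \setminus G$ and $g \in G$ of $\bar e$ and $\bar g$, where $e$ has order $3$. Thus $g = 1$, and $\ol E$ is admissible.
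\end{proof}

\begin{lem}\label{lem:torsion}
Suppose $E = G \rtimes Q$ is admissible and $t \in G$. Then $E$ has an admissible quotient in which the image of $t$ has finite order.
\end{lem}

\begin{proof}
We may assume that $t$ has infinite order. Apply Theorem \ref{thm:filling} with $M = \{1,t\}$ and with $n$ a large multiple of $3n_0$. Then $K \subset G$, the group $\ol E = E/K$ is hyperbolic, and $\ol G \neq 1$.

We first show that every element of order $3$ in $\ol L = L/\la t^n \ra$ lies in $\ol G$. Suppose $\ell \in L$ and $\ell^3 = t^{nj}$. The element $\ell$ acts on $\la t^{n_0} \ra$ by a sign, and its cube acts trivially, so $\ell$ commutes with $t^{n_0}$. Therefore $\ell t^{-nj/3}$ has order dividing $3$, and it commutes with $t^{n_0}$. By admissibility, it lies in $G$, and hence so does $\ell$.

Now let $\bar e \in \ol E \setminus \ol G$ have order $3$. By the previous paragraph, $\la \bar e \ra$ acts freely on $\ol E/\ol L$. The abelianization of $K$ has a basis indexed by $\ol E/\ol L$, which $\ol E$ permutes up to sign. It is therefore a free $\Z[\la \bar e \ra]$-module. Let $\Delta \subset E$ be the preimage of $\la \bar e \ra$. Since $K$ is free, the Lyndon--Hochschild--Serre spectral sequence gives
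\[
H_3(\Delta;\Z) \cong H_3(\la \bar e \ra;\Z) \cong \Z/3.
\]
On the other hand, each factor $\Z/3 \times F_\lambda$ in Theorem \ref{thm:DS} contributes one summand $\Z/3$ to $H_3(\Delta;\Z)$. There is thus exactly one such factor, and $\Delta$ has exactly one conjugacy class of subgroups of order $3$. It follows that $\bar e$ has a lift $e$ of order $3$, and that any two such lifts are conjugate under $K$.

If the image of $g \in G$ commutes with $\bar e$, then $geg^{-1} = kek^{-1}$ for some $k \in K$. Hence $k^{-1}g \in C_G(e) = 1$, and the image of $g$ is trivial. Therefore $\ol E$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Start with $Q * \Z = G_0 \rtimes Q$, and enumerate the elements of $G_0$ as $t_1,t_2,\dots$. We define admissible groups $G_i \rtimes Q$ inductively, where $G_i = G_0/K_i$ and $K_0 \subset K_1 \subset \cdots$. If $t_i \in K_{i-1}$, then let $K_i = K_{i-1}$. Otherwise, apply Lemma \ref{lem:generate} and then Lemma \ref{lem:torsion} to the image of $t_i$.

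Let $K = \bigcup_i K_i$ and $G = G_0/K$. Then $Q$ acts on $G$, every element of $G$ has finite order, and the orbit of every nontrivial element generates $G$. Suppose $G$ is finite. Since $G_0$ is finitely generated, so is $K$, and hence $K = K_i$ for some $i$. But $G_i$ is non-elementary by Lemma \ref{lem:large}. Therefore $G$ is infinite.
\end{proof}

\end{document}
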